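# Depth and height of recursive trees in a random environment, without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recursive tree whose vertex weights are $e^{-S_j}$, where $S$ is a random walk. Borovkov and Vatutin found the limit law of the depth $D_n$ of vertex $n$ for centred steps with $2+\delta$ moments. We prove a law of large numbers and a central limit theorem for $D_n$, with no moment or regularity assumptions, for every walk that is unbounded below. We then give a necessary and sufficient condition for $D_n$ to have a scaling limit. Finally, under Spitzer's condition, we determine the height $H_n$ up to a tight error. In the setting of Borovkov and Vatutin, $H_n=D_n+\log^*n+O_P(1)$.

## 1. Introduction

Let $\theta,\theta_1,\theta_2,\dots$ be i.i.d. real random variables with $P(\theta=0)<1$. (The excluded case is the uniform recursive tree.) Put $S_0=0$ and
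$$S_j=\theta_1+\dots+\theta_j,\qquad w_j=e^{-S_j},\qquad W_j=\sum_{i=0}^j w_i,\qquad p_j=\frac{w_j}{W_j}.$$
The tree has root $0$. Given the weights, each vertex $n\ge1$ independently chooses its parent $j<n$ with probability $w_j/W_{n-1}$. Let $D_n$ be the distance from $n$ to the root, and let $H_n=\max_{j\le n}D_j$. The conditional mean of $D_n$ given the weights is $A_n=\sum_{j<n}p_j$.

Throughout, $\mathcal N$ is a standard normal variable and $O_P(1)$ denotes a tight sequence.

### Previous results

Borovkov and Vatutin [7, Theorem 3 and Corollary 4] proved that if $E\theta=0$ and $E|\theta|^{2+\delta}<\infty$ for some $\delta>0$, then
$$A_n/\sqrt n\Rightarrow c|\mathcal N|,\qquad D_n/\sqrt n\Rightarrow c|\mathcal N| \tag{1}$$
for a constant $c>0$. To my knowledge, this is still the best result on the limit law of $D_n$ in this model.

Later work treats general weight sequences.

* Sénizergues [16, §3.3] showed that $H_n\sim D_n\sim A_n$ almost surely whenever $A_n/\log n\to\infty$. This gives the height in our model to first order.
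* For fixed weights, $D_n$ is asymptotically normal around $A_n$ when its variance diverges [10, Theorem 4.13]; see also [6, 11]. This does not describe the fluctuations of $A_n$ itself.
* Pain and Sénizergues found the height up to $O_P(1)$ for polynomially growing $W_n$ [13], and its asymptotics for sub-polynomial $W_n$ [14], under regularity assumptions. Neither regime contains (1), where $\log W_n$ has order $\sqrt n$.

### New results

Let $0=\gamma_0<\gamma_1<\cdots$ be the strict descending ladder epochs of $S$, that is, the record times of the weights. Write $\gamma=\gamma_1$, and set
$$K(t)=\#\{k\ge0:\gamma_k<t\},\qquad b(t)=\frac1{1-Ee^{-\gamma/t}}=\exp\sum_{k\ge1}\frac{e^{-k/t}}{k}P(S_k<0). \tag{2}$$
The last equality is Sparre Andersen's identity. We abbreviate $K_n=K(n)$ and $b_n=b(n)$.

**Theorem 1 (arbitrary steps).** If $P(\gamma=\infty)>0$, then $D_n$ converges in law to a finite limit. If $\gamma<\infty$ a.s., there are constants $\kappa,s\in(0,\infty)$, given by (7) and (10), such that the following hold.

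(a) $A_n/K_n\to\kappa$ a.s. and $D_n/K_n\to\kappa$ in probability. Both $K_n/b_n$ and $b_n/K_n$ are tight.

(b) We have
$$G_n:=\frac{D_n-\kappa K_n}{\sqrt{K_n}}\Rightarrow s\mathcal N .$$
Moreover, $G_n$ is asymptotically independent of $K_n/b_n$: for every bounded continuous $\varphi$ and every real $x$,
$$E\big[\varphi(K_n/b_n)\,(e^{ixG_n}-e^{-s^2x^2/2})\big]\to0 .$$

*Spitzer's condition* with index $\alpha\in[0,1]$ is
$$\frac1n\sum_{k=1}^nP(S_k<0)\to\alpha. \tag{S}$$
Let $\mathcal M_\alpha$ be a Mittag-Leffler variable, defined by $E\mathcal M_\alpha^m=m!/\Gamma(1+m\alpha)$. Thus $\mathcal M_0$ is exponential, $\mathcal M_{1/2}\overset d=\sqrt2|\mathcal N|$, and $\mathcal M_1=1$.

**Theorem 2 (all scaling limits).** The following are equivalent.

(i) For some constants $c_n\to\infty$, the sequence $D_n/c_n$ converges in law to a finite limit that is not a.s. zero.

(ii) $\gamma<\infty$ a.s., and (S) holds for some $\alpha\in[0,1]$.

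In this case $b$ is regularly varying with index $\alpha$, and
$$\left(\frac{D_n}{\kappa b_n},\ \frac{D_n-\kappa K_n}{\sqrt{b_n}}\right)\Rightarrow\left(\mathcal M_\alpha,\ s\sqrt{\mathcal M_\alpha}\,\mathcal N\right),$$
with $\mathcal M_\alpha$ and $\mathcal N$ independent. All moments of the first coordinate converge. If (S) holds with $\alpha>0$, then $\gamma<\infty$ a.s. automatically.

To describe the height, put
$$T(x)=\frac1{E[1\wedge(\theta/x)^2]}\quad(x\ge1),\qquad T(x)=T(1)\quad(0\le x<1),$$
and let $\psi(x)=T(\log x)$ for $x\ge1$. The function $T$ is continuous, nondecreasing, unbounded and at least $1$. For $q\ge1$,
$$T(qx)\le q^2T(x),\qquad \psi(x^q)\le q^2\psi(x). \tag{3}$$
In particular $\psi(x)=O(\log^2x)$. Fix $x_0\ge3$ such that $\psi(x)\le x/2$ for $x\ge x_0$, and define
$$\Lambda(x)=\min\{i\ge0:\psi^{\circ i}(x)\le x_0\}.$$
Similarly, $\log^*n$ is the number of iterations of $\log$ needed to bring $n$ to at most $1$.

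**Theorem 3 (height).** If (S) holds with $0<\alpha<1$, then
$$H_n=D_n+\Lambda(n)+O_P(1).$$
If also $E|\theta|^\varepsilon<\infty$ for some $\varepsilon>0$, then $\Lambda(n)=\log^*n+O(1)$. If instead $P(|\theta|>x)\sim1/\log^{\circ(d-1)}x$ for an integer $d\ge2$, then $\Lambda(n)=d^{-1}\log^*n+O(1)$.

**Examples.**

1. Suppose $E\theta=0$ and $\sigma^2=E\theta^2<\infty$. Then $E|S_\gamma|<\infty$, so $-\min_{j<n}S_j\sim K_nE|S_\gamma|$ a.s. Theorem 1(a) and Donsker's theorem give (1) with $c=\kappa\sigma/E|S_\gamma|$. The second-order term, of size $n^{1/4}$, and the $\log^*n$ correction are new even for bounded steps.
2. If $\theta$ is symmetric and has no atoms, then $b_n\sim\sqrt n$. Hence $D_n/\sqrt n\Rightarrow\sqrt2\,\kappa|\mathcal N|$, however heavy the tails are.
3. If the walk, rescaled without centring, converges to a stable variable $X$ with $\alpha=P(X<0)\in(0,1)$, then Theorems 2 and 3 apply with this $\alpha$.

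The proof in [7] compares $A_n$ with $|\min_{j<n}S_j|$. By Theorem 1(a), their ratio tends to zero when $E|S_\gamma|=\infty$. In general the depth is governed by the number of records rather than their size.

### Tools and credit

Observing an affine recursion at ladder epochs is a known method [3, 7], used under weak assumptions to study recurrence in [2]. Splitting the walk at its minimum is standard [1, 7]. Lemma 4 below is known in essence [7, 11]. The limit theory for $K_n$ alone is that of Darling and Kac [8]; we adapt their argument so that it includes the degenerate limit.

We use standard results on regular variation [5], and the following classical facts.

**(F1)** Duality [9, Ch. XII]: the measure $\sum_{j\ge0}P(\gamma>j,\,S_j\in\cdot)$ is the renewal measure of the weak ascending ladder heights.

**(F2)** The Spitzer–Baxter identity [9, Ch. XVIII]: for $\lambda>0$ and $|z|<1$,
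$$\sum_{j\ge0}z^jE[e^{-\lambda S_j};\gamma>j]=\exp\sum_{j\ge1}\frac{z^j}{j}E[e^{-\lambda S_j};S_j\ge0].$$

**(F3)** Under (S) with $0<\alpha<1$, the tail $P(\gamma>n)$ is regularly varying with index $-\alpha$, and $\gamma_{K_n-1}/n\Rightarrow\mathrm{Beta}(\alpha,1-\alpha)$ [5, §§8.6, 8.9].

**(F4)** Esseen's inequality [15, Ch. 2]: if $\theta'$ is an independent copy of $\theta$, then
$$\sup_yP(y\le S_j\le y+x)\le C\big(jE[1\wedge((\theta-\theta')/x)^2]\big)^{-1/2}.$$

**(F5)** Square-integrable stationary ergodic martingale differences satisfy Donsker's invariance principle [4, Theorem 23.1].

**(F6)** Let $(X_{n,k})$ be a martingale difference array. If $\max_k|X_{n,k}|$ is bounded in $L^2$ and tends to $0$ in probability, and $\sum_kX_{n,k}^2\to s^2$ in probability, then $\sum_kX_{n,k}\Rightarrow s\mathcal N$ [12, Theorem 2.3].

Constants $c,C>0$ may depend on the law of $\theta$ and may change from line to line.

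## 2. Preliminaries

We count a vertex as one of its own ancestors.

**Lemma 4.** Condition on the weights.

(a) For fixed $v$, the events $\{j\text{ is an ancestor of }v\}$, $0\le j<v$, are independent, with probabilities $p_j$.

(b) For $u\le v\le v'$, the probability that $v$ and $v'$ have no common ancestor in $[u,v]$ is at most $\exp(-\sum_{u\le j<v}p_j^2)$.

*Proof.* Take independent Bernoulli$(p_j)$ coins $C_{v,j}$ for $j<v$. Let the parent of $v$ be the largest $j$ with $C_{v,j}=1$. This gives the correct law, since $p_0=1$ and $p_j\prod_{j<i<v}(1-p_i)=w_j/W_{v-1}$.

Reveal an ancestral line by scanning $j$ downwards. Each $j$ is tested with a fresh coin, which proves (a). Two lines that have not yet met use distinct fresh coins, so they meet at $j$ with conditional probability $p_j^2$. This proves (b). ∎

**Lemma 5.** We have $E\sum_{j<\gamma}w_j<\infty$.

*Proof.* Let $\gamma^+$ be the first weak ascending ladder epoch. By (F1), the expectation equals $\sum_{k\ge0}\big(E[e^{-S_{\gamma^+}};\gamma^+<\infty]\big)^k$. If $P(\theta>0)>0$, the ratio of this geometric series is less than $1$. Otherwise $P(\gamma^+=\infty)=P(\theta<0)>0$, and the ratio is again less than $1$. ∎

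If $P(\gamma=\infty)>0$, there are a.s. finitely many ladder epochs. Lemma 5 and the strong Markov property then give $\sum p_j\le\sum w_j<\infty$ a.s. By Lemma 4(a), $D_n$ converges in law to a finite limit, as in [7, Theorem 1]. This proves the first assertion of Theorem 1.

**From now on, assume that $\gamma<\infty$ a.s.** Then $K_n\to\infty$ a.s., $b_n\to\infty$, and $\gamma_{K_n-1}<n\le\gamma_{K_n}$.

Let $\mathbf e$ be an independent exponential variable with mean $1$. For integers $k\ge0$,
$$P(K(t\mathbf e)>k)=Ee^{-\gamma_k/t}=(1-1/b(t))^k. \tag{4}$$
Restricting to $\{\mathbf e\ge1\}$ and to $\{\mathbf e\le1\}$ gives, respectively,
$$P(K(t)>k)\le e^{1-k/b(t)},\qquad P(K(t)\le k)\le 2k/b(t). \tag{5}$$
Thus $K_n/b_n$ is bounded in every $L^m$, and $b_n/K_n$ is tight.

## 3. Proof of Theorem 1

### 3.1 A stationary version

Let $U_j$ be i.i.d. uniform on $[0,1]$ and independent of $S$. By Lemma 4(a), for each $n$ the variable
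$$\widetilde D_n=\sum_{j<n}\mathbf 1\{U_j\le p_j\}$$
has the same joint law with $S$ as $D_n$.

Let the block $\xi_k$ consist of the pairs $(\theta_{j+1},U_j)$ with $\gamma_{k-1}\le j<\gamma_k$. The blocks are i.i.d. Define
$$\ell_k=\gamma_k-\gamma_{k-1},\quad h_k=S_{\gamma_{k-1}}-S_{\gamma_k},\quad a_k=e^{-h_k}<1,\quad B_k=\sum_{\gamma_{k-1}\le j<\gamma_k}\frac{w_j}{w_{\gamma_{k-1}}}.$$
Extend $(\xi_k)$ to an i.i.d. sequence indexed by $\mathbb Z$. Put $\mathcal F_k=\sigma(\xi_i:i\le k)$ and
$$Z_k=\sum_{i\le k}B_i\,a_ia_{i+1}\cdots a_k=a_k(Z_{k-1}+B_k).$$
By Lemma 5, $EZ_0=E[a_1B_1]/(1-Ea_1)<\infty$. With $W_{-1}=0$, induction gives $Z_k=(Z_0+W_{\gamma_k-1})/w_{\gamma_k}$ for $k\ge0$.

Set $p_j^*=w_j/(Z_0+W_j)$ and
$$F_k=\sum_{\gamma_{k-1}\le j<\gamma_k}p_j^*,\qquad Q_k=\sum_{\gamma_{k-1}\le j<\gamma_k}\mathbf 1\{U_j\le p_j^*\}.$$
These are fixed functions of $(Z_{k-1},\xi_k)$, so they form a stationary ergodic sequence.

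For decreasing $g$ and $j\ge1$, we have $w_jg(W_j)\le\int_{W_{j-1}}^{W_j}g$. Apply this to the walk restarted at $\gamma_{k-1}$ with $g(x)=1/x$, and to the whole walk with $g(x)=1/x-1/(z+x)$. We obtain
$$F_k\le\sum_{\gamma_{k-1}\le j<\gamma_k}p_j\le1+\log B_k,\qquad 0\le\sum_{j\ge0}\Big(\frac{w_j}{W_j}-\frac{w_j}{z+W_j}\Big)\le1+\log(1+z) \tag{6}$$
for $z\ge0$. Hence $F_1$ has all moments, and $EQ_1^2\le E(F_1+F_1^2)<\infty$. Define
$$\kappa=EF_1=E\sum_{j<\gamma}\frac{w_j}{Z_0+W_j}\in(0,\infty). \tag{7}$$

By (6), $\sum_j(p_j-p_j^*)<\infty$ a.s. By Borel–Cantelli, the indicators $\mathbf 1\{U_j\le p_j\}$ and $\mathbf 1\{U_j\le p_j^*\}$ differ for only finitely many $j$. Also $F_k,Q_k=o(\sqrt k)$ a.s., by stationarity and square integrability. Therefore, almost surely,
$$A_n=\sum_{k=1}^{K_n}F_k+o(\sqrt{K_n}),\qquad \widetilde D_n=\sum_{k=1}^{K_n}Q_k+o(\sqrt{K_n}). \tag{8}$$
The ergodic theorem and (5) now prove Theorem 1(a).

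### 3.2 A martingale

For $z\ge0$, let
$$f(z)=E\sum_{j<\gamma}\frac{w_j}{z+W_j},\qquad \Phi(z)=E\sum_{j\ge0}\Big(\frac{w_j}{W_j}-\frac{w_j}{z+W_j}\Big).$$
By (6), $\Phi(Z_0)$ has all moments. If primes refer to the walk restarted at $\gamma$, then
$$\frac{w_{\gamma+i}}{z+W_{\gamma+i}}=\frac{w_i'}{a_1(z+B_1)+W_i'}.$$
Splitting the sum defining $\Phi$ at $\gamma$ therefore gives
$$\Phi(z)=f(0)-f(z)+E\Phi(a_1(z+B_1))-E\Phi(a_1B_1).$$
So $f(z)+\Phi(z)-E\Phi(a_1(z+B_1))$ does not depend on $z$. Integrating against the law of $Z_0$ shows that its value is $\kappa$.

Since $E[Q_k\mid\mathcal F_{k-1}]=f(Z_{k-1})$, the variables
$$\Delta_k=Q_k-\kappa+\Phi(Z_{k-1})-\Phi(Z_k) \tag{9}$$
are square-integrable stationary ergodic martingale differences. Define $s\ge0$ by
$$s^2=E\Delta_1^2. \tag{10}$$
Conditioning on everything except the $U_j$ gives $s^2\ge E[p_0^*(1-p_0^*)]>0$.

Let $M_k=\Delta_1+\dots+\Delta_k$. By (8), and because $\Phi(Z_k)=o(\sqrt k)$ a.s.,
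$$\widetilde D_n-\kappa K_n=M_{K_n}+o(\sqrt{K_n})\quad\text{a.s.} \tag{11}$$

### 3.3 Separating the martingale from its random index

The index $K_n$ depends on the same blocks as $M$, and $K_n/b_n$ need not converge even in law. We show that $K_n$ is essentially determined by the long blocks, which contribute negligibly to $M$.

Take $n$ large, and write $b=b_n$ and $L=b^{1/4}$. Define
$$\eta_k=\ell_k\mathbf 1\{\ell_k>L\},\qquad\mathcal G=\sigma(\eta_k:k\ge1),$$
$$\gamma_k'=\sum_{i=1}^kE[\ell_i\mid\eta_i],\qquad K'=\min\{k:\gamma_k'\ge n\}.$$
Then $K'$ is $\mathcal G$-measurable and $1\le K'\le n$.

**Replacing the index.** The increments of $\gamma_k-\gamma_k'$ are i.i.d., centred and bounded by $L$. Both $(\gamma_k)$ and $(\gamma'_k)$ have increments at least $1$. Hence, by Kolmogorov's inequality and (5),
$$|K_n-K'|\le1+\max_{k\le K_n}|\gamma_k-\gamma_k'|=O_P(b^{3/4})=o_P(b). \tag{12}$$
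In particular, $K'/b$ and $b/K'$ are tight. The asymptotic equicontinuity provided by (F5) gives
$$M_{K_n}-M_{K'}=o_P(\sqrt b). \tag{13}$$

**Enlarging the filtration.** Put
$$R_k=E[\Delta_k\mid\mathcal F_{k-1}\vee\mathcal G]=E[\Delta_k\mid\mathcal F_{k-1}\vee\sigma(\eta_k)].$$
The second expression shows that the $R_k$ are $(\mathcal F_k)$-martingale differences. On $\{\ell_k\le L\}$,
$$R_k=-\frac{E[\Delta_k\mathbf 1\{\ell_k>L\}\mid\mathcal F_{k-1}]}{P(\ell_1\le L)}.$$
Applying Jensen's inequality on this event and on its complement gives, for large $n$,
$$ER_k^2\le3E[\Delta_1^2;\ell_1>L]\to0 .$$
By the inequalities of Doob and Markov,
$$\sum_{k\le K'}R_k=o_P(\sqrt b),\qquad\sum_{k\le K'}R_k^2=o_P(b). \tag{14}$$

The variables $X_{n,k}=(\Delta_k-R_k)\mathbf 1\{k\le K'\}/\sqrt{K'}$ are martingale differences for $(\mathcal F_k\vee\mathcal G)_k$. By (14), the ergodic theorem and $\Delta_k=o(\sqrt k)$ a.s.,
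$$\sum_kX_{n,k}^2\to s^2,\qquad\max_k|X_{n,k}|\to0\qquad\text{in probability}. \tag{15}$$

**Conclusion.** Let $\varphi\ge0$ be continuous with compact support in $(0,\infty)$. Along any subsequence on which $E\varphi(K'/b)$ is bounded away from $0$, consider the probability measures with densities $\varphi(K'/b)/E\varphi(K'/b)$.

These densities are uniformly bounded and $\mathcal G$-measurable. The change of measure therefore preserves both the martingale property and (15). Under the new measures $cb\le K'\le Cb$, so $\sum_kX_{n,k}^2$ has bounded mean. Thus (F6) applies, and
$$E\Big[\varphi(K'/b)\big(e^{ix\sum_kX_{n,k}}-e^{-s^2x^2/2}\big)\Big]\to0 .$$
This convergence is trivial along subsequences on which $E\varphi(K'/b)\to0$, so it holds along the full sequence. By tightness and linearity it extends to all bounded continuous $\varphi$. Together with (11)–(14), this proves Theorem 1(b). ∎

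## 4. Proof of Theorem 2

If $P(\gamma=\infty)>0$, both (i) and (ii) fail. For any walk, (2) gives
$$\frac{tb'(t)}{b(t)}=\frac1t\sum_{k\ge1}e^{-k/t}P(S_k<0)\in[0,1].$$
By Karamata's Tauberian theorem, (S) holds if and only if this expression tends to $\alpha$. That in turn is equivalent to regular variation of $b$ with index $\alpha$. One direction follows by integration. The other is the monotone density theorem for the concave function $\lambda\mapsto1-Ee^{-\lambda\gamma}$. If $\alpha>0$, then $b(t)\to\infty$, which forces $\gamma<\infty$ a.s.

**(ii) implies (i).** By (4), for each integer $m\ge1$,
$$\int_0^\infty e^{-x}EK(tx)^m\,dx\sim m!\,b(t)^m .$$
Since $EK(t)^m$ is nondecreasing, the Tauberian theorem gives $EK(t)^m\sim m!\,b(t)^m/\Gamma(1+m\alpha)$. These moments determine the limit law, so $K_n/b_n\Rightarrow\mathcal M_\alpha$. Theorem 1 now gives the stated joint convergence.

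For the moments of $D_n$, note that (6) gives $1\le A_n\le K_nB^*$, where
$$B^*=\sup_{k\ge1}\frac1k\sum_{i=1}^k(1+\log B_i).$$
By Lemma 5 and the $L^p$ maximal ergodic inequality, $B^*$ has all moments. By Lemma 4(a), the $m$-th conditional factorial moment of $D_n$ is at most $A_n^m$. Using (5) and Cauchy–Schwarz, we see that $D_n/b_n$ is bounded in every $L^m$. Hence all its moments converge.

**(i) implies (ii).** By Theorem 1(a), $K_n/c_n$ has a finite limit in law that is not a.s. zero. By (5), $c_n/b_n$ stays bounded away from $0$ and $\infty$, so all moments of $K_n/c_n$ converge. Write $\bar K(t)=EK(t)$. Since $K(t)=K_{\lceil t\rceil}$, we get
$$K(t)/\bar K(t)\Rightarrow\zeta\qquad(t\to\infty),$$
where $E\zeta=1$ and $\zeta$ has all moments.

The functions $g_t(x)=\bar K(tx)/b(t)$ are nondecreasing. By (4), $\int_0^\infty e^{-x}g_t(x)\,dx=1$, so $g_t(x)\le e^x$. Let $g$ be any subsequential limit given by Helly's theorem. Along that subsequence, $K(t\mathbf e)/b(t)\Rightarrow\zeta g(\mathbf e)$, with $\zeta$ and $\mathbf e$ independent. By (4), this limit is exponential with mean $1$. Consequently $g>0$ on $(0,\infty)$, and
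$$Eg(\mathbf e)^m=m!/E\zeta^m\le m!.$$

These moments determine the law of $g(\mathbf e)$. They therefore determine the nondecreasing function $g$ outside a countable set. It follows that $g_t(x)\to g(x)$ as $t\to\infty$ at every continuity point of $g$.

Fix one such point $x_1>0$. Then $\bar K(tx)/\bar K(tx_1)$ has a positive finite limit for all but countably many $x>0$. By the characterisation theorem [5, Theorem 1.4.1], $\bar K$ is regularly varying. So is $b(t)\sim\bar K(tx_1)/g(x_1)$, and (S) follows. ∎

## 5. Proof of Theorem 3

Assume (S) with $0<\alpha<1$, and put $\rho=1-\alpha$. For given $n$, write
$$K=K_n,\qquad\tau=\gamma_{K-1},\qquad N=n-1-\tau,\qquad Y_j=S_{\tau+j}-S_\tau\ge0\quad(0\le j\le N).$$
Thus $\tau$ is the first vertex of maximal weight among $0,\dots,n-1$. We shall show that $H_\tau$, $D_\tau$ and $D_n$ agree up to $O_P(1)$, and that the vertices after $\tau$ add $\Lambda(n)+O_P(1)$ to the height.

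Reverse the completed blocks by setting
$$\hat\xi_m=\xi_{K-m}\quad(1\le m<K),\qquad\hat\xi_m=\xi_m\quad(m\ge K).$$
The event $\{K=k\}=\{\gamma_{k-1}<n\le\gamma_k\}$ is invariant under permutations of the first $k-1$ blocks. Hence
$$(\hat\xi_m)_{m\ge1}\ \text{has the same i.i.d. law as}\ (\xi_m)_{m\ge1}. \tag{16}$$
Hats will denote quantities computed from these blocks.

### 5.1 The weights after $\tau$

**Lemma 6.** Let $V(x)=\sum_{m\ge0}P(h_1+\dots+h_m\le x)$. For $x\ge1$ and $j\ge1$,
$$V(x)\le CT(x),\qquad P(\gamma>j,\ S_j\le x)\le C\,(T(x)/j)^{3/2}.$$

*Proof.* Let $g(x)=E[1\wedge((\theta-\theta')/x)^2]$. Since $\theta$ is nonconstant, $g(x)\ge g(1)/x^2>0$. Choose $R$ with $P(|\theta'|\le R)\ge1/2$. Then
$$\frac1{2T(x)}\le2g(x)+\frac{2R^2}{x^2}\le Cg(x).$$
So (F4) yields
$$\sup_yP(y\le S_i\le y+x)\le C\sqrt{T(x)/i}. \tag{17}$$

Take $m=\lceil C_0T(x)\rceil$, where $C_0$ is a large constant. By (S), some $i\in(m,2m]$ has $P(S_i<0)\ge\alpha/2$. By (17), this $i$ also has $P(S_i<-x)\ge\alpha/4$. Since $\gamma_{2m}\ge i$, it follows that $P(h_1+\dots+h_{2m}>x)\ge\alpha/4$. Splitting the $h_k$ into independent groups of size $2m$ gives $V(x)\le8m/\alpha\le CT(x)$.

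The same argument, using $P(S_i\ge0)$ and $\rho$, shows that the renewal function of the weak ascending ladder heights is at most $CT(x)$.

Now put $\beta_j=E[e^{-S_j/x};\gamma>j]$ and $d_j=E[e^{-S_j/x};S_j\ge0]$. Split $[0,\infty)$ into intervals of length $x$. By (F1), subadditivity of renewal functions and (17),
$$\sum_{j\ge0}\beta_j\le CT(x),\qquad d_i\le\min\{1,\,C\sqrt{T(x)/i}\}.$$
Differentiating (F2) gives $j\beta_j=\sum_{i=1}^jd_i\beta_{j-i}$. Using $d_i\le1$, we first get $\beta_j\le CT(x)/j$. Splitting the sum at $i=j/2$ then gives
$$j\beta_j\le C\sqrt{T(x)/j}\;T(x)+C\sqrt{jT(x)}\;T(x)/j .$$
Since $P(\gamma>j,S_j\le x)\le e\beta_j$, the lemma follows. ∎

**Lemma 7.** Let $r=2+12/\rho$. For every $\varepsilon>0$ there is a $J$ such that, for all $n$, with probability at least $1-\varepsilon$,
$$T(Y_j)\ge j^{1/10}\quad\text{and}\quad T\big(\max_{i\le j}Y_i\big)\le j^r\qquad\text{for all }J\le j\le N. \tag{18}$$

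*Proof. Lower bound.* Fix $1\le j<n$ and $x\ge1$, and put $n'=n-1-j$. Decompose according to $\tau=t$ and apply the Markov property at times $t$ and $t+j$. This gives
$$P(j\le N,\,Y_j\le x)\le P(\gamma>j,\,S_j\le x)\sum_{t=0}^{n'}P\big(t\in\{\gamma_k\}_{k\ge0}\big)\,P\big(\min_{i\le n'-t}S_i\ge-x\big).$$
The sum is the expected number of ladder epochs $t\le n'$ with $S_t-\min_{i\le n'}S_i\le x$. Count these backwards from the last one and apply (16) with $n'+1$ in place of $n$. This bounds the sum by $V(x)$. Hence, by Lemma 6,
$$P(j\le N,\,Y_j\le x)\le CT(x)^{5/2}j^{-3/2}.$$
For large $j$, choose $x$ with $T(x)=j^{1/10}$. The bound becomes $Cj^{-5/4}$, which is summable.

*Upper bound.* For $y\ge1$, let $\chi=\min\{i\ge1:\theta_i>y\}$. Fix $1\le j\le m$. For $i\ge0$, let $\mathcal E_i$ be the event that $\gamma\wedge\chi>i$ and that the walk restarted at time $i$ satisfies $\{\chi=j,\gamma>m\}$.

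On $\mathcal E_i$ we have $\chi=i+j$ and $\gamma>m$. So the $\mathcal E_i$ are disjoint subsets of $\{\gamma>m\}$, and summing their probabilities gives
$$E[\gamma\wedge\chi]\;P(\chi=j,\gamma>m)\le P(\gamma>m).$$
Take $l=\lfloor T(y)^{1/2}\rfloor$. Since $P(\theta>y)\le1/T(y)$, (F3) gives
$$E[\gamma\wedge\chi]\ge\sum_{i<l}\big(P(\gamma>i)-iP(\theta>y)\big)\ge cl^{\rho/2}-1 .$$
As $E[\gamma\wedge\chi]\ge1$ too, we conclude that $P(\chi=j\mid\gamma>m)\le CT(y)^{-\rho/4}$.

Given $N=m$, the path $(Y_i)_{i\le m}$ has the law of $(S_i)_{i\le m}$ conditioned on $\gamma>m$. Therefore
$$P\big(j\le N,\ \max_{1\le i\le j}\theta_{\tau+i}>y\big)\le CjT(y)^{-\rho/4}.$$
For large $j$, choose $y$ with $T(y)=j^{12/\rho}$. The bound becomes $Cj^{-2}$, which is summable. If $j\le N$ and this event fails, then (3) gives $T(\max_{i\le j}Y_i)\le T(jy)\le j^r$. ∎

By (3), $T(x)\le T(1)\max(1,x^2)$. Thus (18) implies $Y_j\ge cj^{1/20}$ for all sufficiently large $j\le N$. In particular,
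$$\sum_{j=0}^Ne^{-Y_j/2}=O_P(1). \tag{19}$$

### 5.2 The tree before $\tau$

**Lemma 8.** The sequences $W_{n-1}/w_\tau$, $H_\tau-D_\tau$ and $D_n-D_\tau$ are tight.

*Proof.* Put $u_m=\gamma_{K-1-m}$ for $0\le m<K$, and $u_m=0$ for $m\ge K$. For $1\le m<K$, the block $\hat\xi_m$ occupies $[u_m,u_{m-1})$, and the sum of the $p_j$ over this interval is at most $\hat B_m$. For $0\le m<K$,
$$p_{u_m}\ge\pi_m:=\Big(1+\sum_{i>m}\hat a_{m+1}\cdots\hat a_i\hat B_i\Big)^{-1}.$$
By (16), the sequence $(\pi_m)_{m\ge0}$ is positive, stationary and ergodic, and its law does not depend on $n$. The first claim follows from (19), because
$$W_{n-1}/w_\tau\le\pi_0^{-1}+\sum_{j\le N}e^{-Y_j}.$$

Let $\nu=E\pi_0^2>0$, $\delta=\nu/(16EB_1)$ and $m'=\lfloor(1+\delta)m\rfloor$. Fix $\varepsilon>0$. There is an $M$, independent of $n$, such that with probability at least $1-\varepsilon$ the following hold for all $m\ge M$:
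$$\sum_{i=1}^{m-1}\pi_i^2\ge\frac{\nu m}2,\qquad\sum_{m<i\le m'}\pi_i^2\ge\frac{\delta\nu m}2,\qquad\sum_{m\le i\le m'}\hat B_i\le\frac{\nu m}8,\qquad\sum_{i=1}^m\hat\ell_i\le m^{3/\alpha}. \tag{20}$$
The first three bounds follow from the ergodic theorem. For the last, $E\gamma^{\alpha/2}<\infty$ by (F3), so $(\sum_{i\le m}\hat\ell_i)^{\alpha/2}\le\sum_{i\le m}\hat\ell_i^{\alpha/2}=O(m)$ a.s.

Condition on weights satisfying (20). Take $v\in[u_m,u_{m-1})$ with $M\le m<K$. Each of the following statements fails with probability at most $e^{-cm}$.

1. *The vertices $v$ and $\tau$ have a common ancestor $z\in[u_{m'},v]$.* This is trivial if $u_{m'}=0$. Otherwise use Lemma 4(b) and the second bound in (20).
2. *The vertex $v$ has at most $\nu m/4$ ancestors in $[u_{m'},v)$.* The mean number is at most $\nu m/8$, so use Lemma 4(a) and Chernoff's bound.
3. *The vertex $\tau$ has at least $\nu m/4$ ancestors in $(v,\tau)$.* This interval contains $u_1,\dots,u_{m-1}$, so the mean number is at least $\nu m/2$. Use Chernoff's bound again.

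When all three hold, $D_v-D_z\le\nu m/4\le D_\tau-D_z$. The probability that some such $v$ has $D_v>D_\tau$ is therefore at most $\sum_{m\ge M}3m^{3/\alpha}e^{-cm}$. This is less than $\varepsilon$ if $M$ is large enough.

At most $M^{3/\alpha}+1$ vertices of $[0,\tau]$ remain. So, with probability at least $1-2\varepsilon$,
$$0\le H_\tau-D_\tau\le M^{3/\alpha}+1 .$$

Finally, by Lemma 4(b) and (20), the vertices $\tau$ and $n$ have a common ancestor in $[u_M,\tau]$, except with conditional probability at most $e^{-\nu M/2}$. In that case
$$|D_n-D_\tau|\le M^{3/\alpha}+\#\{\text{ancestors of }n\text{ in }[\tau,n)\}.$$
The last term has conditional mean at most $\sum_{j\le N}e^{-Y_j}$, so it is tight by (19). ∎

### 5.3 An iteration lemma

The next lemma says that replacing $\psi$ by a power of $\psi$ changes the number of iterations by only a bounded amount.

**Lemma 9.** For every $q\ge1$ there is an $M_q$ with the following property. Let $y_0,\dots,y_{k-1}\ge M_q$ and $y_k\ge1$.

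(a) If $y_{i+1}\le\psi(y_i)^q$ for all $i<k$, then $k\le\Lambda(y_0)$.

(b) If $y_{i+1}\ge\psi(y_i)^{1/q}$ for all $i<k$, then $\Lambda(y_0)\le k+\Lambda(y_k^{2q})$.

*Proof.* The function $\Lambda$ is nondecreasing, and $\Lambda(x)=1+\Lambda(\psi(x))$ for $x>x_0$. Choose $M_q$ so that $M_q^{1/(2q)}>x_0$ and $\psi(M_q^{1/(2q)})\ge4q^2$.

For (a), put $z_i=y_i^{1/(2q)}$. By (3),
$$z_{i+1}\le\psi(z_i^{2q})^{1/2}\le2q\,\psi(z_i)^{1/2}\le\psi(z_i).$$
Thus $\Lambda(z_{i+1})\le\Lambda(z_i)-1$, and $k\le\Lambda(z_0)\le\Lambda(y_0)$.

For (b), put $z_i=y_i^{2q}$. Then $z_{i+1}\ge\psi(y_i)^2\ge4q^2\psi(y_i)\ge\psi(z_i)$. Thus $\Lambda(z_i)\le1+\Lambda(z_{i+1})$, and $\Lambda(y_0)\le\Lambda(z_0)\le k+\Lambda(z_k)$. ∎

### 5.4 Completion of the proof

Fix $\varepsilon>0$. By Lemmas 7 and 8 and by (19), there are $J$ and $R$, independent of $n$, such that with probability at least $1-\varepsilon$ both (18) and
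$$W_{n-1}/w_\tau\le R,\qquad\sum_{j\le N}e^{-Y_j/2}\le R$$
hold. By (F3) and $\psi(n)=o(n)$, we also have $N\ge\psi(n)$ with probability tending to one. Condition on weights with all these properties.

**Upper bound.** Let $m\le N+1$ be large enough that $\psi(m)\ge\max(J,16^{10})$. If $\psi(m)^{11}<j<m$, then
$$T(Y_j)\ge j^{1/10}>16\psi(m)\ge T(4\log m),$$
so $Y_j>4\log m$. The probability that the parent of $\tau+m$ exceeds $\tau+\psi(m)^{11}$ is therefore at most
$$\sum_{\psi(m)^{11}<j<m}e^{-Y_j}\le m^{-2}\sum_{j\le N}e^{-Y_j/2}\le Rm^{-2}.$$

Choose $M\ge M_{11}$ large, independently of $n$. With probability at least $1-\varepsilon$, every vertex $\tau+m\le n$ with $m\ge M$ has its parent in $[0,\tau+\psi(m)^{11}]$.

On this event, apply Lemma 9(a) to the values $\max(v-\tau,1)$ along any ancestral line. The line falls below $\tau+M$ within $\Lambda(n)$ steps. It reaches $[0,\tau]$ within $M$ further steps. Hence
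$$H_n\le H_\tau+\Lambda(n)+M. \tag{21}$$

**Lower bound.** Choose a large integer $t_0>\max\{J,4,M_{r+2},\psi(x_0)\}$, independently of $n$. Let $t_{i+1}$ be the least positive integer with $\psi(t_{i+1})\ge t_i^{r+1}$. Then $t_{i+1}>x_0$, so $t_{i+1}\ge2\psi(t_{i+1})\ge2t_i$. By minimality and (3),
$$\psi(t_{i+1})\le\psi\big((t_{i+1}-1)^2\big)\le4t_i^{r+1}\le t_i^{r+2}. \tag{22}$$

For large $n$ we have $N\ge t_0$. Let $k$ be the first index with $t_k>N$. If $i\le k-2$ and $0\le j\le t_i$, then (18) and (3) give
$$T(Y_j)\le t_i^r<\tfrac14\psi(t_{i+1})\le T\big(\tfrac12\log t_{i+1}\big).$$
Thus $e^{-Y_j}\ge t_{i+1}^{-1/2}$. A given vertex of $[\tau,\tau+t_i]$ therefore has no child in $(\tau+t_i,\tau+t_{i+1}]$ with probability at most
$$\Big(1-\frac1{R\sqrt{t_{i+1}}}\Big)^{t_{i+1}-t_i}\le\exp\Big(-\frac{\sqrt{t_{i+1}}}{2R}\Big).$$

Starting from $\tau$, successively choose a child of the current vertex in each of these intervals. Different intervals involve independent parent choices. If $t_0$ is large enough, the failure probabilities sum to less than $\varepsilon$. Hence $H_n\ge D_\tau+k-1$ with probability at least $1-\varepsilon$.

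By (22), Lemma 9(b) applies to $y_i=t_{k-i}$ with $q=r+2$. Since $t_k>N\ge\psi(n)$,
$$\Lambda(n)-1\le\Lambda(t_k)\le k+\Lambda(t_0^{2r+4}).$$
Consequently,
$$H_n\ge D_\tau+\Lambda(n)-\Lambda(t_0^{2r+4})-2. \tag{23}$$
Since $\varepsilon$ was arbitrary, (21), (23) and Lemma 8 show that $H_n-D_n-\Lambda(n)$ is tight.

**Evaluation of $\Lambda$.** If $E|\theta|^\varepsilon<\infty$, where we may take $\varepsilon\le2$, then $cx^\varepsilon\le T(x)\le Cx^2$ for $x\ge1$. In this case set $d=1$.

If instead $P(|\theta|>x)\sim1/\log^{\circ(d-1)}x$ with $d\ge2$, then Karamata's theorem gives
$$\frac1{T(x)}=\frac2{x^2}\int_0^xyP(|\theta|>y)\,dy\sim P(|\theta|>x).$$

In both cases there is a $q\ge1$ such that $\psi(x)^{1/q}\le\log^{\circ d}x\le\psi(x)^q$ for all large $x$. Apply both parts of Lemma 9 to $y_0=n$ and $y_{i+1}=\log^{\circ d}y_i$, stopped on first falling below a large constant. This gives $\Lambda(n)=d^{-1}\log^*n+O(1)$. ∎
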